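\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remk}{Remark}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the exponential spacetime bound for the defocusing
energy-critical inhomogeneous nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $iu_t+\Delta u=|x|^{-b}|u|^ku$ on $\R\times\R^n$ with $n\geq3$,
$0<b<\min(2,n/2)$, and $k=(4-2b)/(n-2)$. For most of these parameters, Park (2023) bounded the
critical spacetime norm of a radial solution of energy $E$ by $C\exp(CE^C)$. We give a short proof
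of this bound. Hardy's inequality selects a scale, the rising sun argument selects a time, and
Duhamel's formula at that time excludes concentration at the origin. The proof needs neither
Bourgain's combinatorics of intervals nor concentration compactness, and it is the same in all
dimensions. It covers the whole range of $b$ and all data in $\dot H^1(\R^n)$, radial or not.
\end{abstract}

\section{Introduction}\label{sec:1}

Fix $n\geq3$, $0<b<\min(2,n/2)$, and $k=(4-2b)/(n-2)$. The \emph{defocusing energy-critical
inhomogeneous nonlinear Schr\"odinger equation} (INLS) is
\begin{equation}\label{inls}
\left\{
\begin{aligned}
&iu_t+\Delta u=F(u):=|x|^{-b}|u|^ku,\\
&u(0)=\phi\in\dot H^1(\R^n).
\end{aligned}
\right.
\end{equation}
Its solutions conserve the \emph{energy}
\[
E[u(t)]=\int_{\R^n}\frac12|\nabla u|^2+\frac1{k+2}|x|^{-b}|u|^{k+2}\,dx.
\]
The equation, the energy, and the $L_{t,x}^{2(n+2)/(n-2)}$ norm are unchanged by the \emph{scaling}
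$u\mapsto\lambda^{(n-2)/2}u(\lambda^2t,\lambda x)$, by time translation, and by the time reversal
$u\mapsto\bar u(-t,x)$.

For $b=0$ and radial data, Bourgain \cite{Bourgain} proved scattering in low dimensions by
induction on energy, and Grillakis \cite{Grillakis} gave another proof of global regularity for
$n=3$. Tao \cite{Tao} removed the induction, reached every $n\geq3$, and obtained a spacetime bound
exponential in a power of the energy.

For $b>0$, Park \cite{Park} carried Tao's argument over to \eqref{inls}, working in the Lorentz
space setting of Aloui and Tayachi \cite{AT}. His theorem concerns radial data and leaves out
$n=4$, $1\leq b<2$ and $n=5$, $1/2\leq b\leq5/4$. Non-radial data have been treated by the
concentration compactness method of Kenig and Merle \cite{KM}. Guzm\'an and Murphy \cite{GM} and
Guzm\'an and Xu \cite{GX} dealt with low dimensions. Park \cite{Park2} covered the full range in the
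focusing case and noted that the defocusing case is similar. Yang, Zhang, and Liu \cite{YZL} proved
defocusing scattering in the full range. This method rests on a stability theory and a profile
decomposition, and it gives no explicit bound.

We prove the following two theorems. Put $p_*=2(n+2)/(n-2+2b)$ and $q_*=2n(n+2)/(n^2+4-4b)$. A
\emph{solution} on an interval $I$ is a function $u\in C_t(I,\dot H^1_x)$ that obeys Duhamel's
formula for the equation and has $\nabla u\in L_t^{p_*}L_x^{q_*,2}$ on compact subintervals.

\begin{thrm}\label{thrm:main}
Let $n\geq3$ and $0<b<\min(2,n/2)$. Every solution $u$ of energy $E$ on a compact interval
$[T_-,T_+]$ satisfies
\[
\|u\|_{L_{t,x}^{\frac{2(n+2)}{n-2}}([T_-,T_+]\times\R^n)}
+\|\nabla u\|_{L_t^2([T_-,T_+],L_x^{\frac{2n}{n-2},2})}
\leq C\exp(CE^C),
\]
where $C$ depends only on $n$ and $b$.
\end{thrm}

\begin{thrm}\label{thrm:scat}
For the same $n$ and $b$, each $\phi\in\dot H^1(\R^n)$ gives a unique solution of \eqref{inls} on
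$\R$. It satisfies $\nabla u\in L_t^{p_*}(\R,L_x^{q_*,2})$, and $e^{-it\Delta}u(t)$ converges in
$\dot H^1$ as $t\to\pm\infty$. If $\phi\in H^1$, the convergence holds in $H^1$.
\end{thrm}

\begin{remk}
Both solution classes of \cite{Park}, homogeneous and inhomogeneous, lie in the class above. Hence
these statements contain \cite[Theorems 1.1 and 1.2]{Park}. Scattering in this generality is known
\cite{Park2,YZL}. As far as we know, the exponential bound is new for non-radial data and for the
two omitted ranges.
\end{remk}

The letters $C$ and $c$ denote positive constants depending only on $n$ and $b$. Powers of the
energy are harmless, so we write
\[
X\lesssim Y\qquad\text{to mean}\qquad X\leq C(1+E)^CY.
\]

To outline the proof, we cut time into polynomially many intervals $I$ on which the two free waves
$e^{i(t-T_\pm)\Delta}u(T_\pm)$ are small. On each $I$ we show that $u$ does not concentrate at the
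origin at scales below $\exp(-C(1+E)^C)|I|^{1/2}$. There are three steps.
\begin{itemize}
\item Hardy's inequality gives a scale at which the local mass is small. By the Morawetz
inequality, concentration below this scale is small on average in time.
\item If concentration occurs nonetheless, it occurs at a time $t_*$ at which \emph{all} its
backward time averages are small.
\item Duhamel's formula bounds the concentration at $t_*$ superlinearly in terms of these averages,
which is a contradiction.
\end{itemize}
The potential $|x|^{-b}|u|^k$ is then a bounded function plus a small element of
$L^{n/2,\infty}$, and one Strichartz estimate finishes the proof.

The saving comes from measuring concentration in a norm without derivatives, where the nonlinearity
has its full degree $k+1>1$ however small $k$ is. We therefore never need the lower bound for linear
approximants \cite[Lemma 3.2]{Park}, whose proof by Neumann series and a Hedberg-type inequality
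causes the restrictions on $b$. The difference estimates and the combinatorial selection of
intervals in \cite{Park} also disappear. We quote only standard linear inequalities, listed in
Subsection \ref{sub:2.1}.

Several ingredients are borrowed. The localized Morawetz inequality, the local mass law, and the
idea that finite energy forbids mass at too many scales come from \cite{Bourgain,Grillakis}. From
\cite{Tao} we take the comparison with one free wave on each half of an interval, and the use of
extra regularity from the distant past. The choice of $t_*$ is F.~Riesz's rising sun argument. That
the decay of $|x|^{-b}$ can replace radial symmetry was observed in \cite{MMZ,GM}. For intercritical
powers, direct proofs combining Morawetz estimates with Duhamel's formula were given by Dodson and
Murphy \cite{DM} and, for INLS, by Campos and Cardoso \cite{CC}.

\section{Local Theory and Other Basic Estimates}\label{sec:2}

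Let $B_r$ be the ball of radius $r$ about the origin, and set
\[
\nu=\frac{n-2}2,\quad p=k+2,\quad \sigma=\frac bp\in(0,1),\quad
2^*=\frac{2n}{n-2},\quad 2_*=\frac{2n}{n+2},\quad p_0=\frac{2(n+2)}{n-2}.
\]
Then $k\nu=2-b$ and $n/p=\nu+\sigma$. We regard $\dot H^1$ as $\{f\in L^{2^*}:\nabla f\in L^2\}$.
With $V(f)=|x|^{-b}|f|^k$ and $Df=|\nabla f|+|f|/|x|$, we have the pointwise bounds
\begin{equation}\label{pointwise}
|\nabla F(f)|\leq CV(f)\,Df,\qquad |F(f)-F(g)|\leq C\big(V(f)+V(g)\big)|f-g|.
\end{equation}

\subsection{Lorentz Spaces and Strichartz Estimates}\label{sub:2.1}

The Lorentz space $L^{q,s}$ has quasinorm $\|\tau^{1/q}f^*(\tau)\|_{L^s(d\tau/\tau)}$, where $f^*$
is the decreasing rearrangement. Recall that $L^{q,2}\subset L^q\subset L^{q,\infty}$ for $q\geq2$,
and that $|x|^{-\alpha}\in L^{n/\alpha,\infty}$. We use the H\"older and Sobolev inequalities of
O'Neil \cite{ONeil}:
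\begin{align}
\|fg\|_{L^{q,2}}&\leq C\|f\|_{L^{s_1,\infty}}\|g\|_{L^{s_2,2}},
&&\tfrac1q=\tfrac1{s_1}+\tfrac1{s_2}<1,\quad 1<s_1,s_2<\infty,\label{holder}\\
\|f\|_{L^{q^*,2}}+\|Df\|_{L^{q,2}}&\leq C\|\nabla f\|_{L^{q,2}},
&&\tfrac1{q^*}=\tfrac1q-\tfrac1n,\quad 2\leq q<n,\quad f\in\dot H^1.\label{sobolev}
\end{align}
The bound on $Df$ is Hardy's inequality, and it follows from the bound on $f$ and \eqref{holder}.

For $1\leq\gamma<\infty$, define
\[
\frac1{q_\gamma}=\frac12-\frac1{n\gamma},\qquad
Y_\gamma(I)=L_t^{2\gamma}(I,L_x^{q_\gamma,2}),\qquad N(I)=L_t^2(I,L_x^{2_*,2}).
\]
Thus $Y_1=L_t^2L_x^{2^*,2}$ and $Y_{p_*/2}=L_t^{p_*}L_x^{q_*,2}$. H\"older's inequality applied to
$g^*$ gives
\begin{equation}\label{interp}
\|g\|_{L^{q_\gamma,2}}^\gamma\leq\|g\|_{L^2}^{\gamma-\beta}\|g\|_{L^{q_\beta,2}}^\beta
\qquad(1\leq\beta\leq\gamma).
\end{equation}
For $\gamma=p_0/2$ we have $q_\gamma^*=p_0$, so
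\begin{equation}\label{size}
\|u\|_{L_{t,x}^{p_0}}\leq C\|\nabla u\|_{L_t^\infty L_x^2}^{1-2/p_0}\|\nabla u\|_{Y_1}^{2/p_0}.
\end{equation}

\begin{prop}[Dispersive and Strichartz estimates; {\cite[Theorem 10.1]{KT}}]
For $\tau\neq0$,
\begin{equation}\label{disp}
\|e^{i\tau\Delta}f\|_{L^\infty}\leq C|\tau|^{-\nu-1}\|f\|_{L^1},\qquad
\|e^{i\tau\Delta}f\|_{L^p}\leq C|\tau|^{\sigma-1}\|f\|_{L^{p'}}.
\end{equation}
If $w(t)=e^{i(t-t_0)\Delta}w_0-i\int_{t_0}^te^{i(t-s)\Delta}(G_1+G_2)(s)\,ds$ on an interval
$I\ni t_0$, then for $\gamma\geq1$,
\begin{equation}\label{str}
\|w\|_{C_t(I,L_x^2)}+\|w\|_{Y_\gamma(I)}
\leq C\big(\|w_0\|_{L^2}+\|G_1\|_{L_t^1(I,L_x^2)}+\|G_2\|_{N(I)}\big).
\end{equation}
\end{prop}

\subsection{Local Well-posedness}\label{sub:2.2}

This subsection is standard (compare \cite{AT}) and is included for completeness. By
\eqref{pointwise}--\eqref{sobolev}, $F$ maps $\dot H^1$ continuously into
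$L^{2_*,2}\subset\dot H^{-1}$, and
\begin{equation}\label{Fdual}
\|F(f)\|_{\dot H^{-1}}\leq C\|F(f)\|_{L^{2_*,2}}\leq C\|\nabla f\|_{L^2}^{k+1}.
\end{equation}

\begin{lem}\label{lem:product}
There is $\theta_0=\theta_0(n,b)\in(0,1)$ such that for $\theta\in\{0,\theta_0\}$,
$\gamma=1+k(1-\theta)$, and $q=q_\gamma$, we have $q<n$ and
\[
\|W^\theta V(f)^{1-\theta}g\|_{L^{2_*,2}}
\leq C\|W\|_{L^{n/2,\infty}}^\theta\|\nabla f\|_{L^{q,2}}^{\gamma-1}\|g\|_{L^{q,2}}
\qquad(W\geq0,\ f\in\dot H^1).
\]
\end{lem}

\begin{proof}
The condition $q<n$ means $\gamma\nu>1$. For $\theta=0$ this is $b<n/2$, and it persists for small
$\theta$. Apply \eqref{holder} and \eqref{sobolev} to the factors $W^\theta$, $|x|^{-b(1-\theta)}$,
$|f|^{\gamma-1}$, and $g$, omitting the first if $\theta=0$. The exponents match because
$(\gamma-1)\nu=(1-\theta)(2-b)$ gives
\[
2\theta+b(1-\theta)+(\gamma-1)\Big(\nu-\frac1\gamma\Big)+\Big(\frac n2-\frac1\gamma\Big)
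=\frac n2+1=\frac n{2_*}.\qedhere
\]
\end{proof}

Write $Y=Y_{k+1}$. The case $\theta=0$ and \eqref{pointwise} give
\begin{equation}\label{nonlin}
\|\nabla F(u)\|_N\leq C\|\nabla u\|_Y^{k+1},\qquad
\|F(u)-F(v)\|_N\leq C\big(\|\nabla u\|_Y+\|\nabla v\|_Y\big)^k\|u-v\|_Y.
\end{equation}

\begin{prop}\label{prop:local}
\textup{(i)} A solution on a compact interval has $\nabla u\in Y_\gamma$ for all $\gamma\geq1$, and
its energy is constant.

\textup{(ii)} Each $\phi\in\dot H^1$ gives a solution near $t=0$. Two solutions that agree at one
time agree on their common interval.
\end{prop}

\begin{proof}
(i) Since $b<2$, we have $1<p_*/2\leq k+1$. So $\nabla u\in Y$ by \eqref{interp}, and
\eqref{nonlin} and \eqref{str} give the first claim. Let $P$ be a spatial mollifier and
$H=PF(u)-F(Pu)$. Then
\[
\frac d{dt}E[Pu]=\operatorname{Im}\int\nabla H\cdot\nabla\overline{Pu}+H\,\overline{F(Pu)}\,dx.
\]
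Let $P$ tend to the identity. By \eqref{holder}, $F$ is continuous from
$L_t^{2(k+1)}L_x^{q^*,2}$ to $L_{t,x}^2$, where $q=q_{k+1}$. Hence $F(Pu)\to F(u)$ and $H\to0$ in
$L_{t,x}^2$. By \eqref{nonlin}, $\nabla H$ is bounded in $N$, so it tends weakly to zero, while
$\nabla Pu\to\nabla u$ strongly in the dual space $Y_1$. The time integral of the right side thus
tends to zero.

(ii) Given a small $\delta>0$, choose $I=[-T,T]$ with $\|\nabla e^{it\Delta}\phi\|_{Y(I)}\leq\delta$.
Following Kato's device, give the set
\[
\big\{u\in L_t^\infty\dot H_x^1:\ \|\nabla u\|_{L_t^\infty L_x^2}\leq\|\nabla\phi\|_{L^2}+1,\
\|\nabla u\|_Y\leq2\delta,\ u-e^{it\Delta}\phi\in Y\big\}
\]
the metric $\|u-v\|_Y$. It is complete by weak lower semicontinuity of the norms. For $u$ in this
set, $F(u)\in N(I)$ by \eqref{Fdual}, so the Duhamel integral lies in $Y$. By \eqref{str} and
\eqref{nonlin}, the Duhamel map preserves the set and is a contraction, and its fixed point is a
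solution. The difference of two solutions with the same data likewise lies in $Y$, and
\eqref{nonlin} makes it vanish on short intervals.
\end{proof}

In particular, a solution of energy $E$ obeys $\|\nabla u(t)\|_{L^2}\lesssim1$ at all times.

\subsection{Local Mass and the Morawetz Inequality}\label{sub:2.3}

Fix a smooth radial $\chi$ with $\one_{B_1}\leq\chi\leq\one_{B_2}$, and let $\chi_R(x)=\chi(x/R)$.

\begin{lem}\label{lem:morawetz}
Let $R\geq2$, and let $u$ be a solution on $[-1,0]$ with $\|\chi_Ru(0)\|_{L^2}\leq1/R$. Then
\[
\sup_{-1\leq t\leq0}\|u(t)\|_{L^2(B_R)}\lesssim\frac1R,\qquad
\int_{-1}^0\int_{B_1}|x|^{-b}|u|^p\,dx\,dt\lesssim\frac1R.
\]
\end{lem}

\begin{proof}
We have $\partial_t\|\chi_Ru\|_{L^2}^2=4\operatorname{Im}\int\chi_R\bar u\,\nabla\chi_R\cdot\nabla u\,dx$.
By Cauchy--Schwarz, $\|\chi_Ru(t)\|_{L^2}$ has Lipschitz constant $\lesssim1/R$, which gives the
first bound.

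Next let $a=\langle x\rangle\chi_{R/2}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$, and
$Z=2\operatorname{Im}\int\bar u\,\nabla u\cdot\nabla a\,dx$. The Morawetz identity is
\[
Z'=\int4\operatorname{Re}\sum_{j,l}\partial_j\partial_la\,\partial_j\bar u\,\partial_lu
-|u|^2\Delta^2a
+\Big(\frac{2k}p\Delta a+\frac{4b}p\,\frac{x\cdot\nabla a}{|x|^2}\Big)|x|^{-b}|u|^p\,dx.
\]
To justify it, compute with $Pu$ in place of $u$. Since $F(u)\in N$ and $\nabla u\in Y_1$, the
nonlinear contribution converges in $L^1_t$ to
$2\operatorname{Re}\int\overline{F(u)}(2\nabla a\cdot\nabla u+u\Delta a)\,dx$. Integrating by parts
gives the last term above. The origin contributes nothing because $|\nabla a|\leq C|x|$.

On $B_{R/2}$, the weight is convex, $x\cdot\nabla a\geq0$, and $\Delta a\geq1/\langle x\rangle$.
Elsewhere $|\nabla^2a|+|\nabla a|/|x|\leq C/R$. Also $|\nabla a|+|\Delta^2a|\leq C\one_{B_R}$, so
the first bound gives $|Z|+\int|u|^2|\Delta^2a|\,dx\lesssim1/R$. Integrating the identity over
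$[-1,0]$ proves the second bound.
\end{proof}

\subsection{A Morrey Norm Centered at the Origin}\label{sub:2.4}

We measure concentration at the origin by
\[
m_r(f)=r^{-\sigma}\|f\|_{L^p(B_r)},\qquad \|f\|_M=\sup_{r>0}m_r(f).
\]
Note that $m_r(\lambda^\nu f(\lambda\,\cdot))=m_{\lambda r}(f)$ and
$\|\one_{B_\rho}f\|_M=\sup_{r\leq\rho}m_r(f)$. The H\"older and Sobolev inequalities give
\begin{gather}
m_r(f)\leq Cr^{\nu-n/s}\|f\|_{L^s}\quad(p\leq s\leq\infty),\qquad
\|f\|_M\leq C\|\nabla f\|_{L^2},\label{m1}\\
m_r(f)\leq C\big(r^{-1}\|f\|_{L^2(B_r)}\big)^\sigma\|\nabla f\|_{L^2}^{1-\sigma}.\label{m2}
\end{gather}

\begin{lem}\label{lem:weak}
We have $\|V(f)\|_{L^{n/2,\infty}}\leq C\|f\|_M^k$.
\end{lem}

\begin{proof}
Normalize $\|f\|_M=1$, so that $\int_{B_r}|f|^p\leq r^b$. For $\ell>0$, apply Chebyshev's inequality
outside $B_\ell$ and sum over dyadic annuli:
\[
|\{V(f)>\ell^{-2}\}|\leq|B_\ell|+\ell^{2p/k}\int_{|x|\geq\ell}|x|^{-bp/k}|f|^p\,dx
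\leq C\ell^n+C\ell^{2p/k}\sum_{j\geq0}(2^j\ell)^{-2b/k}.
\]
This is at most $C\ell^n$, since $2(p-b)/k=n$.
\end{proof}

\section{Proof of Theorem \ref{thrm:main}}\label{sec:3}

\subsection{The Main Argument}\label{sub:3.1}

Fix $u$ and $[T_-,T_+]$, and let $u_\pm(t)=e^{i(t-T_\pm)\Delta}u(T_\pm)$. For a large constant
$C_0=C_0(n,b)$, set
\[
\eps=C_0^{-1}(1+E)^{-C_0},\qquad \eta=\eps^{\sigma/16},\qquad R=\eps^{-3}.
\]
The constants implicit in $\lesssim$ will not depend on $C_0$. A quantity that is
$\lesssim\eps^c$ can therefore be made as small as we like by the choice of $C_0$.

Call a compact interval $I\subset[T_-,T_+]$ of positive length \emph{good} if
$\|u_\pm\|_{L_{t,x}^{p_0}(I\times\R^n)}\leq\eps$ for both signs. By \eqref{size} and \eqref{str},
$\|u_\pm\|_{L_{t,x}^{p_0}(\R\times\R^n)}\lesssim1$. So $[T_-,T_+]$ is a union of
$J\lesssim\eps^{-p_0}$ good intervals. The following proposition is proved in Subsection
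\ref{sub:3.2}.

\begin{prop}\label{prop:key}
Let $I$ be good and $\rho=e^{-R^5}(|I|/2)^{1/2}$. Then $\|\one_{B_\rho}u(t)\|_M\leq\eta$ for every
$t\in I$.
\end{prop}

Assume this for now. Let $I$ be good, and put $K=(\eta\rho)^{-2}$ and $W=\max(V(u)-K,0)$. For
$|x|\geq\rho$,
\[
V(u)\leq\rho^{-b}|u|^k
=\big(\eta^b|u|^{\frac4{n-2}}\big)^{1-\frac b2}\big(\eta^{b-2}\rho^{-2}\big)^{\frac b2}
\leq\eta^b|u|^{\frac4{n-2}}+K.
\]
Hence $W\leq V(\one_{B_\rho}u)+\eta^b|u|^{4/(n-2)}$ everywhere. Proposition \ref{prop:key}, Lemma
\ref{lem:weak}, and Sobolev's inequality give
\[
\|W(t)\|_{L^{n/2,\infty}}\lesssim\eta^k+\eta^b\qquad(t\in I).
\]
Since $W\leq V(u)\leq K+W$, \eqref{pointwise} lets us write $\nabla F(u)=G_1+G_2$ with
\[
|G_1|\leq CK\,Du,\qquad |G_2|\leq CW\,Du\leq CW^{\theta_0}V(u)^{1-\theta_0}Du.
\]
Hardy's inequality gives $\|G_1(t)\|_{L^2}\lesssim K$. Lemma \ref{lem:product}, \eqref{sobolev}, and
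\eqref{interp} with $\beta=1$ give
\[
\|G_2(t)\|_{L^{2_*,2}}\lesssim(\eta^k+\eta^b)^{\theta_0}\|\nabla u(t)\|_{L^{2^*,2}}.
\]
By \eqref{str}, therefore,
\[
\|\nabla u\|_{Y_1(I)}\lesssim1+K|I|+(\eta^k+\eta^b)^{\theta_0}\|\nabla u\|_{Y_1(I)}.
\]
The left side is finite by Proposition \ref{prop:local}, so the last term can be absorbed when $C_0$
is large. As $K|I|=2\eta^{-2}e^{2R^5}$, summing over the $J$ intervals yields
\[
\|\nabla u\|_{Y_1([T_-,T_+])}\lesssim\eps^{-p_0}\eta^{-2}\exp(2\eps^{-15}).
\]
Once $C_0$ is fixed, this is a bound of the form $C\exp(CE^C)$. Together with \eqref{size}, it
proves Theorem \ref{thrm:main}.

\subsection{Proof of Proposition \ref{prop:key}}\label{sub:3.2}

We need two bounds on the integrand in Duhamel's formula. The first is superlinear, and the second
is integrable at infinity. Both are proved in Subsection \ref{sub:3.3}.

\begin{lem}\label{lem:kernel}
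Let $r,\tau>0$.
\begin{itemize}
\item[(i)] If $\|f\|_M<\infty$, then $m_r(e^{i\tau\Delta}F(f))\leq C\tau^{-1}\|f\|_M^{k+1}$.
\item[(ii)] If $f\in\dot H^1$, $\|\nabla f\|_{L^2}^2\leq2E$, and $\tau\geq r^2$, then
$m_r(e^{i\tau\Delta}F(f))\lesssim\tau^{-1}(r^2/\tau)^{1/8}$.
\end{itemize}
\end{lem}

Fix $t_0\in I$. Time reversal exchanges the roles of $u_-$ and $u_+$, so we may assume that $t_0$
lies in the right half of $I$.

\medskip\noindent\emph{Step 1: the choice of scale.}
Let $u_\lambda(t,x)=\lambda^\nu u(t_0+\lambda^2t,\lambda x)$. By Fubini's theorem and Hardy's
inequality,
\[
\int_0^\infty\|\chi_Ru_\lambda(0)\|_{L^2}^2\,\frac{d\lambda}\lambda
\leq\int_{\R^n}|u(t_0,x)|^2\int_{|x|/(2R)}^\infty\frac{d\lambda}{\lambda^3}\,dx
=2R^2\int_{\R^n}\frac{|u(t_0,x)|^2}{|x|^2}\,dx\lesssim R^2.
\]
The range $\rho\leq\lambda\leq(|I|/2)^{1/2}$ has logarithmic length $R^5$. It thus contains a
$\lambda$ with $\|\chi_Ru_\lambda(0)\|_{L^2}^2\lesssim R^{-3}$, and
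$[t_0-\lambda^2,t_0]\subset I$. Replace $u$ by $u_\lambda$, and transform $T_\pm$ and $u_\pm$
accordingly. For large $C_0$ we then have
\[
[-1,0]\subset[T_-,T_+],\qquad \|u_-\|_{L_{t,x}^{p_0}([-1,0]\times\R^n)}\leq\eps,\qquad
\|\chi_Ru(0)\|_{L^2}\leq1/R.
\]
Let $\omega(t)=\|\one_{B_1}u(t)\|_M$, which is continuous by \eqref{m1}. Since $\lambda\geq\rho$, it
suffices to prove $\omega(0)\leq\eta$. Suppose instead that $\omega(0)>\eta$.

\medskip\noindent\emph{Step 2: the choice of time.}
We have $\omega(t)^p\leq\int_{B_1}|x|^{-b}|u(t)|^p\,dx$. Lemma \ref{lem:morawetz} therefore gives
\[
\|\omega\|_{L^{k+1}([-1,0])}\leq\|\omega\|_{L^p([-1,0])}\lesssim\eps^{3/p}\leq\eta^2,
\]
so $\int_{-1}^0\omega^{k+1}\,dt\leq\eta^{k+1}/2$ for large $C_0$. Let $t_*$ be a point of $[-1,0]$
that minimizes
\[
\Phi(t)=\int_{-1}^t\big(\omega(s)^{k+1}-\eta^{k+1}\big)\,ds.
\]
From $-(t_*+1)\eta^{k+1}\leq\Phi(t_*)\leq\Phi(0)\leq-\eta^{k+1}/2$ we get $t_*\geq-1/2$. Either
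$t_*=0$ or $\Phi'(t_*)=0$, and in both cases
\begin{equation}\label{large}
\omega(t_*)\geq\eta.
\end{equation}
On the other hand, $\Phi(t_*)\leq\Phi(t_*-h)$ says that
\begin{equation}\label{sun}
\int_0^h\omega(t_*-\tau)^{k+1}\,d\tau\leq\eta^{k+1}h\qquad(0<h\leq1/2).
\end{equation}

\medskip\noindent\emph{Step 3: Duhamel's formula at $t_*$.}
We claim that
\begin{equation}\label{claim}
m_r(u(t_*))\lesssim\eta^2+\eta^{k+1}\log(1/\eps)\qquad(0<r\leq1).
\end{equation}
If $r\geq\eps^2$, then \eqref{m2} and Lemma \ref{lem:morawetz} give
$m_r(u(t_*))\lesssim(rR)^{-\sigma}\leq\eps^\sigma\leq\eta^2$. So let $r<\eps^2$. Then
$r^2/\eps\leq1/2$, and we can write
\[
u(t_*)=u_-(t_*)-i\Big(\int_0^{\eps r^2}+\int_{\eps r^2}^{r^2/\eps}+\int_{r^2/\eps}^{t_*-T_-}\Big)
e^{i\tau\Delta}F(u(t_*-\tau))\,d\tau=:u_-(t_*)+v_1+v_2+v_3.
\]
The integrals converge in $\dot H^{-1}$. Testing against $C_c^\infty(B_r)$ shows that Minkowski's
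inequality for $m_r$ applies to them. We also note that, by \eqref{m2} and
$\|v\|_{L^2}^2\leq\|v\|_{\dot H^{-1}}\|v\|_{\dot H^1}$,
\begin{equation}\label{short}
\|v\|_{\dot H^1}\lesssim1\ \text{ and }\ \|v\|_{\dot H^{-1}}\lesssim\eps r^2
\quad\Longrightarrow\quad m_r(v)\lesssim\eps^{\sigma/2}.
\end{equation}

\emph{The free wave.} Some $s\in[t_*-\eps r^2,t_*]$ satisfies
$\|u_-(s)\|_{L^{p_0}}\leq\eps(\eps r^2)^{-1/p_0}$. Since $\nu-n/p_0=2/p_0$, \eqref{m1} gives
$m_r(u_-(s))\leq C\eps^{1-1/p_0}\leq C\eps^{1/2}$. As $\|\partial_tu_-\|_{\dot H^{-1}}\lesssim1$,
\eqref{short} applies to $u_-(t_*)-u_-(s)$. Hence $m_r(u_-(t_*))\lesssim\eps^{\sigma/2}$.

\emph{The recent past.} We have $v_1=u(t_*)-e^{i\eps r^2\Delta}u(t_*-\eps r^2)$, so
$\|v_1\|_{\dot H^1}\lesssim1$. By \eqref{Fdual}, $\|v_1\|_{\dot H^{-1}}\lesssim\eps r^2$. Thus
\eqref{short} gives $m_r(v_1)\lesssim\eps^{\sigma/2}$.

\emph{The intermediate past.} Split $F(u)=F(\one_{B_1}u)+\one_{|x|\geq1}F(u)$. The second piece
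obeys $\int_{|x|\geq1}|F(u)|^{p'}\leq\int|x|^{-b}|u|^p\leq pE$. Using Lemma \ref{lem:kernel}(i) on
the first piece and \eqref{disp} on the second,
\[
m_r(v_2)\lesssim\int_{\eps r^2}^{r^2/\eps}\omega(t_*-\tau)^{k+1}\,\frac{d\tau}\tau
+r^{-\sigma}\int_0^{r^2/\eps}\tau^{\sigma-1}\,d\tau.
\]
By \eqref{sun}, each dyadic block $h/2\leq\tau\leq h$ contributes at most $2\eta^{k+1}$ to the first
integral, and $C\log(1/\eps)$ blocks cover its range. The second term is
$C(r/\eps)^\sigma\leq C\eps^\sigma$. So $m_r(v_2)\lesssim\eta^{k+1}\log(1/\eps)+\eps^\sigma$.

\emph{The distant past.} By Lemma \ref{lem:kernel}(ii),
\[
m_r(v_3)\lesssim\int_{r^2/\eps}^\infty\Big(\frac{r^2}\tau\Big)^{1/8}\frac{d\tau}\tau=8\eps^{1/8}.
\]

Each of $\eps^{\sigma/2}$, $\eps^\sigma$, and $\eps^{1/8}$ is at most $\eps^{\sigma/8}=\eta^2$, so
\eqref{claim} follows. Taking the supremum in $r$, using \eqref{large}, and dividing by $\eta$, we
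find
\[
1\lesssim\eta+\eta^k\log(1/\eps)\leq C\eps^c.
\]
This is false for large $C_0$, and Proposition \ref{prop:key} is proved.

\subsection{Proof of Lemma \ref{lem:kernel}}\label{sub:3.3}

For (i), normalize $\|f\|_M=1$. On the annulus $A=B_\ell\setminus B_{\ell/2}$,
\[
\|F(f)\|_{L^{p'}(A)}\leq C\ell^{-b}\|f\|_{L^p(B_\ell)}^{p-1}\leq C\ell^{-\sigma},\qquad
\|F(f)\|_{L^1(A)}\leq C\ell^{n/p}\ell^{-\sigma}=C\ell^\nu.
\]
Summing over dyadic annuli, we obtain for every $L>0$ that
\[
\|F(f)\|_{L^1(B_L)}\leq CL^\nu,\qquad \|F(f)\|_{L^{p'}(\R^n\setminus B_L)}\leq CL^{-\sigma}.
\]
Then \eqref{disp} and \eqref{m1} give
\[
m_r(e^{i\tau\Delta}F(f))\leq Cr^\nu\tau^{-\nu-1}L^\nu+Cr^{-\sigma}\tau^{\sigma-1}L^{-\sigma}.
\]
With $L=\tau/r$, both terms equal $C/\tau$.

For (ii), we truncate the potential $V=V(f)$ at a height $\kappa>0$ and write $F(f)=F_1+F_2$ with
$F_1=\min(V,\kappa)f$. The map $(x,z)\mapsto\min(|x|^{-b}|z|^k,\kappa)z$ is locally Lipschitz for
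$x\neq0$. Its derivatives are bounded by $C\kappa$ in $z$ and by $C\kappa|z|/|x|$ in $x$. Hence
$|F_1|\leq\kappa|f|$ and $|\nabla F_1|\leq C\kappa\,Df$, and Hardy's inequality gives
$\|F_1\|_{\dot H^1}\lesssim\kappa$.

By Lemma \ref{lem:weak} and \eqref{m1}, $|\{V>y\}|\lesssim y^{-n/2}$ for all $y>0$. Since
$2_*<n/2$, it follows that $\int_{V>\kappa}V^{2_*}\,dx\lesssim\kappa^{2_*-n/2}$, and so
\[
\|F_2\|_{L^1}\leq\|V\one_{V>\kappa}\|_{L^{2_*}}\|f\|_{L^{2^*}}
\lesssim\kappa^{1-\frac{n+2}4}=\kappa^{-\nu/2}.
\]
The free flow preserves the $\dot H^1$ norm, so \eqref{m1} and \eqref{disp} yield
\[
m_r(e^{i\tau\Delta}F(f))\lesssim\kappa+r^\nu\tau^{-\nu-1}\kappa^{-\nu/2}.
\]
With $\kappa=r\tau^{-3/2}$, the right side is
$\tau^{-1}\big((r^2/\tau)^{1/2}+(r^2/\tau)^{\nu/4}\big)$. As $\nu\geq1/2$ and $\tau\geq r^2$, this
proves (ii). The proof of Theorem \ref{thrm:main} is complete.

\section{Proof of Theorem \ref{thrm:scat}}\label{sec:4}

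Proposition \ref{prop:local} provides a unique solution on a maximal interval $I$. The bound of
Theorem \ref{thrm:main} is uniform over compact subintervals, so $\nabla u\in Y_1(I)$. By
\eqref{interp}, $\nabla u\in Y_\gamma(I)$ for every $\gamma\geq1$, including $p_*/2$ and $k+1$. Then
$\nabla F(u)\in N(I)$ by \eqref{nonlin}, and \eqref{str} gives
\[
\|e^{-it\Delta}u(t)-e^{-is\Delta}u(s)\|_{\dot H^1}\leq C\|\nabla F(u)\|_{N([s,t])}.
\]
Thus $e^{-it\Delta}u(t)$ converges in $\dot H^1$ at both ends of $I$. At a finite endpoint $u(t)$
would converge too, and Proposition \ref{prop:local} would extend the solution. Hence $I=\R$.

Finally, let $\phi\in H^1$. By \eqref{Fdual} and \eqref{str}, $u\in C_tL_x^2\cap Y_\gamma$ on
compact intervals for every $\gamma\geq1$. Divide $\R$ into finitely many intervals on which
$\|\nabla u\|_Y$ is small. On each of them, combine \eqref{str} with the bound
$\|F(u)\|_N\leq C\|\nabla u\|_Y^k\|u\|_Y$ from \eqref{nonlin}. This gives $u\in Y(\R)$ and
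$F(u)\in N(\R)$, so $e^{-it\Delta}u(t)$ converges in $L^2$ as well.

\end{document}
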